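\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\stash}{\operatorname{Stash}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{step}{Step}

\title[Stashing sets and acylindricity]{Stashing sets and the acylindricity
constants of the curve graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given two distant curves on a closed surface of genus $g$, we count the mapping
classes that move both of them by at most $r$ in the curve graph. Bowditch proved
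that this number is bounded, and Webb gave a bound exponential in $g$. We prove a
polynomial bound, valid as soon as the distance between the curves exceeds $2r$ by
a universal constant. When the excess is a multiple of $\log g$, we show that the
optimal bound has order $rg^2$ for large $r$. Along the way we obtain a Margulis
lemma for geodesics of logarithmic length. The proofs adapt Strenner's stashing
sets to collections of mapping classes with no invariant foliation.
\end{abstract}

\maketitle

\section{Introduction}

To a closed oriented surface $S$ of genus $g\ge2$ one associates the \emph{curve
graph}. Its vertices are the isotopy classes of essential simple closed curves,
and its edges join curves that can be made disjoint. The mapping class group
$\Mod(S)$ preserves the path metric $d$ of this graph. For two curves $a,b$ and a
number $r\ge0$, consider the \emph{coarse stabilizer}
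\[
P_r(a,b)=\{\gamma\in\Mod(S): d(a,\gamma a)\le r,\ d(b,\gamma b)\le r\}.
\]

Our starting point is Bowditch's acylindricity theorem \cite{Bow08}: there are
numbers $R$ and $N$, depending on $g$ and $r$, such that $|P_r(a,b)|\le N$ whenever
$d(a,b)\ge R$. This theorem is behind many uniform statements about mapping class
groups, including those on normal closures in \cite{DGO} and on stable commutator
length in \cite{CF}. Bowditch's proof gives no estimate for $N$. Webb \cite{Webb}
made it effective, with $R$ independent of $g$ and $N$ exponential in $g$. His
bound comes from counting curves in slices of tight geodesics, and he showed that
these slices can really be exponentially large. This leaves the problem of how $N$
actually grows with the genus. We show that the growth is polynomial.

Throughout, a constant is \emph{universal} if it depends on nothing, in particular
not on $g$.

\begin{theorem}\label{thm:poly}
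There is a universal constant $C$ such that
\[
|P_r(a,b)|\le (r+1)\,g^{C}\qquad\text{whenever}\quad d(a,b)\ge 2r+C.
\]
\end{theorem}

We make no attempt to optimize this exponent. For curves that are slightly farther
apart, however, we find the exact order of growth.

\begin{theorem}\label{thm:sharp}
There is a universal constant $C$ such that
\[
|P_r(a,b)|\le C(r+1)\,g^{2}\qquad\text{whenever}\quad d(a,b)\ge 2r+C\log g.
\]
Conversely, for every $g\ge2$ and $r\ge C$ there are arbitrarily distant curves
$a,b$ with $|P_r(a,b)|\ge rg^2/C$.
\end{theorem}

In words, the best constant $N$ in Bowditch's theorem is comparable to $rg^2$ once
$r$ exceeds a universal threshold. The passage from the first theorem to the second
goes through the following analog of the Margulis lemma.

\begin{theorem}\label{thm:margulis}
For every $r$ there is a constant $C_r$, independent of $g$, with the following
property. If $d(a,b)\ge C_r\log g$, then the group generated by $P_r(a,b)$ is
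finite or has a finite index subgroup generated by a pseudo-Anosov class.
\end{theorem}

We do not know whether the logarithm is needed.

\begin{question}
Do Theorems \ref{thm:sharp} and \ref{thm:margulis} remain true when $\log g$ is
replaced by $1$?
\end{question}

\subsection*{Stashing without a fibration}

The method comes from Strenner's work on translation lengths of monodromies in the
arc complex \cite{Str}. He orders the edges of a veering triangulation by the way
they cross, and records in a \emph{stashing set} the deck transformations that move
one edge below another. Since the order is transitive, stashing sets behave like
semigroups. Their Frobenius numbers measure how long a monodromy takes to make one
step of progress.

Bounding $|P_r(a,b)|$ is a problem of the same kind: we must show that a large set
of mapping classes is forced to make progress. But now there is no invariant
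triangulation, and the classes need not commute. We replace edges by strips in the
hyperbolic plane, whose order is preserved by all of $\Mod(S)$. We show that a large
coarse stabilizer contains a long chain of classes, each stashing a strip past the
previous one (Proposition \ref{prop:chain}). The Frobenius estimate is replaced by
the statement that any polynomially long piece of such a chain fills the surface
(Proposition \ref{prop:fill}).

\subsection*{Related results}

Other proofs of acylindricity were given by Behrstock, Hagen and Sisto \cite{BHS},
but Webb's is the best bound on $N$ that we know of. Gadre and Tsai \cite{GT} proved
that the least positive translation length on the curve graph has order $1/g^2$.
This amounts to counting the powers of a single pseudo-Anosov class in a coarse
stabilizer, and their examples give the second half of Theorem \ref{thm:sharp}.

We borrow several tools. Bicorns are due to Przytycki and Sisto \cite{PS}, and
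locating geodesics by flat metrics goes back to \cite{MM,Bow14}. Lemma
\ref{lem:nest} is a form of the nesting lemma of Masur and Minsky \cite{MM}. The
groups $H(u,u')$ below are modeled on the return words of symbolic dynamics
\cite{Dur}. Lemma \ref{lem:sep} is close to estimates of Valdivia \cite{Val} and of
Baik and Shin \cite{BS}.

\section{Background}

We fix a hyperbolic metric $S=\HH/\Pi$ and realize curves as geodesics. The letter
$C$ denotes universal constants, which may change from one occurrence to the next.
A quantity is \emph{polynomial} if it is at most $g^C$. We refer to \cite{FM} for
standard facts on mapping classes, such as the bound $84(g-1)$ for the order of a
finite subgroup.

\subsection{The curve graph}

We write $[a,b]$ for a geodesic in the curve graph and $i(a,b)$ for the
intersection number. A \emph{bicorn} of $a$ and $b$ is a simple closed curve made of
one arc of $a$ and one arc of $b$. Bicorns are essential, since geodesics form no
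bigons. If an arc of $a$ and an arc of $b$ meet at least twice, then their union
contains a bicorn. We use three known facts.
\begin{enumerate}[(A)]
\item The curve graph is $\delta$-hyperbolic for a universal $\delta$
\cite{Aou,Bow14}. A class has positive asymptotic translation length $\ell$ on it
if and only if it is pseudo-Anosov \cite{MM}.
\item $d(a,b)\le C+C\log(1+i(a,b))/\log g$. See \cite{Aou,Bow14}, and \cite{Hem}
for bounded genus.
\item Every bicorn of $a$ and $b$ lies within a universal distance $B$ of $[a,b]$.
See \cite[Section 2]{PS} together with \cite[Proposition 3.1]{Bow14}.
\end{enumerate}

\subsection{Sliding segments}

Parametrize $[a,b]$ by arc length and let $I$ be a subsegment. Since quadrilaterals
are thin, there is a universal integer $r_0$ with the following property.
\begin{enumerate}[(A)]
\setcounter{enumi}{3}
\item If $[a,\gamma a]$ and $[b,\gamma b]$ are at distance more than $r_0$ from
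$\gamma I$, then there is an integer $t$ such that $d(\gamma p,p+t)\le r_0/2$ for
every vertex $p$ of $I$.
\end{enumerate}
When this conclusion holds, we say that $\gamma$ \emph{slides} $I$ by $t$. It gives
the usual reduction to a single value of $r$, as in \cite{DGO}.

\begin{lemma}\label{lem:reduce}
If the subsegment $[a_0,b_0]\subset[a,b]$ is at distance more than $r+r_0$ from $a$
and $b$, then $|P_r(a,b)|\le(2r+2r_0+1)\,|P_{r_0}(a_0,b_0)|$.
\end{lemma}

\begin{proof}
Each $\gamma\in P_r(a,b)$ slides $[a_0,b_0]$ by some $t$. Comparing distances to $a$
gives $|t|\le r+r_0$. If $\gamma$ and $\gamma'$ slide by the same amount, then
$\gamma^{-1}\gamma'\in P_{r_0}(a_0,b_0)$.
\end{proof}

\subsection{Return maps}

Let $a$ and $b$ be crossing curves, or unions of parallel copies of such curves in
minimal position. Let $A$ be a union of $k$ disjoint arcs of $a$ with endpoints off
$b$. A \emph{return arc} is a directed arc of $b$ that meets $A$ exactly in its
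endpoints. A \emph{band} is a maximal family of parallel return arcs, where the
endpoints are allowed to slide along a side of $A$ but not around its tips. A
directed path in $b$ made of $j$ return arcs has an \emph{itinerary} of length $j$,
namely the sequence of their bands.

\begin{lemma}\label{lem:bands}
The number $e$ of bands is at most $17gk$. There are at most $ej$ itineraries of
length $j$. If $b$ is connected, then at most $3e^3$ different sets arise as the set
of bands occurring in an itinerary of positive length.
\end{lemma}

\begin{proof}
Slit $S$ open along $A$. The return arcs become disjoint essential arcs, so they
fall into at most $6g-6+3k$ isotopy classes. The tips of $A$ subdivide these classes
at most $2k$ times. Counting both directions gives $e\le12g+10k\le17gk$.

Call two return arcs neighbors if they start at consecutive points on the same side
of an arc of $A$. Call such a pair a \emph{break} if the two arcs are in different
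bands. There are at most $e$ breaks. The map taking a return arc to the next one is
a bijection, and it takes neighbors in one band to neighbors. Hence neighbors have
the same itinerary until they arrive at a break. At most $e(j-1)$ pairs arrive at a
break after between $1$ and $j-1$ steps. They cut the bands into at most $ej$ pieces,
which proves the second claim.

Now fix two bands $E_1,E_2$, and follow each arc of $E_1\cup E_2$ until its next
visit to $E_1\cup E_2$. Tracing a break backward to its most recent visit to this
set produces at most one cut. So there are at most $2e$ such itineraries. Given a
path whose set of bands is $\mathcal E$, extend it in both directions for as long
as it uses only bands in $\mathcal E$. Either it covers $b$ in one of the two
directions, or it is preceded by a band $E_1\notin\mathcal E$ and followed by a band
$E_2\notin\mathcal E$. This leaves at most $2+2e^3\le3e^3$ choices for $\mathcal E$.
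\end{proof}

\section{Distances via stashing sets}

\subsection{Strips}

A \emph{line} is a complete geodesic in $\HH$. A \emph{strip} is the closed region
between two disjoint lines with no common endpoint, called its \emph{sides}. No
nontrivial element of $\Pi$ preserves a strip. A line \emph{traverses} a strip if it
crosses both sides, and it \emph{separates} the strip if it separates the two sides
from each other. A curve traverses a strip if one of its lifts does.

We write $u\le u'$, and say that $u'$ \emph{contains} $u$, if each side of $u$ is a
side of $u'$ or separates $u'$. This relation is transitive, and a line traversing
$u'$ then traverses $u$. All these notions depend only on the circular order of
endpoints. They are therefore preserved by the action of $\Mod(S)$ on $\Pi$-orbits
of strips, and we often use one letter for a strip and its orbit.

\begin{definition}[Stashing set]
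Write $u\prec u'$ if $u'$ contains two different $\Pi$-translates of $u$. Following
\cite{Str}, set
\[
\stash(u,u')=\{\gamma\in\Mod(S):u\prec\gamma u'\}.
\]
\end{definition}

The relation $\prec$ is transitive, so $\stash(u,u)$ is a semigroup. A
\emph{$u$-chain of length $L$} is a sequence $\gamma_0,\dots,\gamma_L$ with
$\gamma_j^{-1}\gamma_{j+1}\in\stash(u,u)$ for all $j$. Equivalently,
$\gamma_0u\prec\dots\prec\gamma_Lu$.

\subsection{Return subsurfaces}

When $u\prec u'$, the group
\[
H(u,u')=\langle\, \pi_1\pi_2^{-1}:\ \pi_1,\pi_2\in\Pi,\ \pi_1u\le u',\ \pi_2u\le u'
\,\rangle
\]
is nontrivial. The closed geodesics of its elements fill a connected essential
subsurface $Y(u,u')$, possibly an annulus, which we consider up to isotopy. This
subsurface depends only on the orbits of $u$ and $u'$, and
$Y(\gamma u,\gamma u')=\gamma Y(u,u')$. Directly from the definition,
\begin{equation}\label{eq:mono}
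u_1\le u_2\prec u_3\le u_4\quad\Longrightarrow\quad Y(u_2,u_3)\subset Y(u_1,u_4).
\end{equation}
We measure connected essential subsurfaces by
$\xi(Y)=\operatorname{genus}(Y)-\chi(Y)$. This integer lies between $0$ and
$\xi(S)=3g-2$, and it strictly increases under proper inclusion.

\begin{lemma}[Nesting]\label{lem:nest}
Suppose that $Y(u,u')=S$, that the curve $c'$ traverses $u'$, and that
$d(c,c')\le1$. Then $c$ traverses $u$.
\end{lemma}

\begin{proof}
We may assume $c\ne c'$. Let $l$ be a lift of $c'$ traversing $u'$. Whenever
$\pi u\le u'$, the line $\pi^{-1}l$ traverses $u$. A lift of $c$ separating two of
these lines would traverse $u$ as well. If there is no such lift, then all these
lines lie in one component $\Omega$ of the complement of the lifts of $c$. So
$\pi\Omega$ is the component containing $l$ for every such $\pi$, and $H(u,u')$
preserves this component. Then no geodesic of $H(u,u')$ crosses $c$, contrary to
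$Y(u,u')=S$.
\end{proof}

\section{Lemmas on words and bicorns}

Let $y$ be a curve. A \emph{$y$-word} is a strip whose sides are lifts of $y$. Its
\emph{length} is the number of lifts of $y$ that bound or separate it. These are
exactly the lifts that a traversing line meets in the strip. A \emph{word of $b$} is
a word traversed by $b$. We fix the odd numbers
\[
K=52g+1,\qquad m=31K^2,\qquad n=(K+2)m,\qquad M=(K+2)n,
\]
and note that $KM\le K^6$. By (B), there is a universal $D_0$ such that curves with
intersection number at most $2K^6$ are at distance at most $D_0$. Put $D=D_0+B+3$.
A curve is \emph{far} from a set of curves if its distance from the set exceeds $D$.

\subsection{Three counts}

\begin{lemma}\label{lem:words}
Up to $\Pi$, a curve $b$ has at most $17gk$ different $y$-words of length $k$. Every
$y$-word of $b$ of length $Kk$ contains four translates of some word of length $k$.
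\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:bands} to an arc of $y$ that contains $y\cap b$. An itinerary
of length $k-1$ determines the corresponding word up to $\Pi$. For the second claim,
a word of length $Kk$ has more than $3\cdot17gk$ subwords of length $k$.
\end{proof}

\begin{lemma}\label{lem:hulls}
Let $v$ be a $y$-word of $b$ of length $M$. As $u$ ranges over all strips traversed
by $b$ with $v\prec u$, the subsurface $Y(v,u)$ takes at most $Cg^3$ values.
\end{lemma}

\begin{proof}
On the middle lift of $y$ in $v$, let $\tilde A$ be the smallest interval meeting all
lifts of $b$ that traverse $v$. Lifts of $b$ are disjoint, so every lift meeting
$\tilde A$ traverses $v$. A line traverses only one word of length $M$ with a given
middle lift. Hence no two points of $\tilde A$ lie over the same point of $b$, and
$\tilde A$, slightly enlarged, projects to an embedded arc $A$.

Let $l$ be a lift of $b$ traversing $u$. List the translates $\pi_jv$ traversed by
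$l$ in the order in which $l$ meets the arcs $\pi_j\tilde A$. Those contained in $u$
are consecutive, say $j_0\le j\le j_1$. Then $H(v,u)$ is conjugate to the group
generated by the elements $\pi_j^{-1}\pi_{j+1}$ for $j_0\le j<j_1$. Each of these is
determined by the band of the corresponding return arc to $A$. So $Y(v,u)$ is
determined by the set of bands in an itinerary, and Lemma \ref{lem:bands} applies.
\end{proof}

\begin{lemma}\label{lem:bicorns}
Let $z_j=\alpha_j\cup\beta_j$ be pairwise nonisotopic bicorns, with
$\alpha_j\subset a$ and $\beta_j\subset b$. If $|\alpha_i\cap\beta_j|\le k$ for all
$i,j$, then there are at most $(gk)^C$ of them.
\end{lemma}

\begin{proof}
Move each $z_j$ onto its own parallel copies of $a$ and $b$. This does not increase
the numbers $|\alpha_i\cap\beta_j|$. Let $G$ be the union of a maximal disjoint
subfamily, which has at most $3g-3$ members. Every other $z_j$ meets $G$.

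Consider the sum of $1-2\chi(F)$ over the components $F$ of $S-G$ that are not
disks. It is nonnegative and initially less than $6g$. Cutting a component along an
arc leaves the sum unchanged if the arc cuts off a disk, and lowers it otherwise.
Hence, after adding at most $6g$ further members to $G$, every arc of every
$z_j-G$ cuts off a disk from its component. The graph $G$ now has at most $Cg^2k$
edges, each parallel to $a$ or to $b$.

Take a remaining curve $z_j$ and orient it. The arc $\beta_j$ meets $G$ at most
$9gk$ times, always in edges parallel to $a$. Record its itinerary with respect to
these edges, from the first crossing to the last. If there is just one crossing,
record the edge and the direction, and if there is none, record nothing. Do the same
for $\alpha_j$. By Lemma \ref{lem:bands} there are at most $(gk)^C$ possible
records. The rest of $z_j$ consists of at most two arcs of $z_j-G$. Each joins two
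prescribed sides of edges and cuts off a disk, so it has at most three
possibilities up to homotopy with endpoints sliding along these edges. Thus each
record belongs to at most nine curves.
\end{proof}

\subsection{Words that survive a change of curve}

Two curves may be close in the curve graph and still have different words relative
to a distant curve. The next lemma shows that they do share the words that recur
quickly.

\begin{lemma}\label{lem:persist}
Suppose that $y$ is far from $[b,b']$. If a $y$-word $w'$ of $b$ of length at most
$K^6$ contains four translates of a word $w$, then $w$ is a word of $b'$.
\end{lemma}

\begin{proof}
We may assume $b\ne b'$. Let $l$ be a lift of $b$ traversing $w'$. Since
$i(y,b)>K^6$, the segment $l\cap w'$ projects to an embedded arc $\beta$. Translating
the four occurrences back to $w$ gives four distinct lifts $l_1,\dots,l_4$ of $b$
that traverse $w$, with each $l_j\cap w$ lying over $\beta$. Number them in order
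along a side of $w$. Let $\alpha$ be the projection of the part of this side between
$l_2$ and $l_3$. Either $\alpha$ is all of $y$, or $\alpha\cup\beta$ contains a
bicorn $z$ of $y$ and $b$. In the latter case $i(y,z)\le K^6$, so $d(y,z)\le D_0$.

We claim that $b'$ meets $\alpha$. If not, then we are in the latter case and $b'$
meets $z$ only in $z\cap\beta$. If it meets $z$ at most once, then $d(z,b')\le2$.
Otherwise, an arc of $b'$ between consecutive intersections closes up along
$z\cap\beta$ to a bicorn $z'$ of $b$ and $b'$ with $i(z,z')\le1$. Either way $y$ is
within $D_0+2+B$ of $[b,b']$, which proves the claim.

So a lift $l'$ of $b'$ enters $w$ between $l_2$ and $l_3$. If it does not traverse
$w$, then it leaves the quadrilateral bounded by $l_1$, $l_4$ and the sides of $w$
through $l_1$ or $l_4$. It therefore meets two of the $l_j$ in this quadrilateral.
Its segment there meets at most $K^6$ lifts of $y$, so it projects to an embedded
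arc of $b'$, and this arc meets $\beta$ twice. We obtain a bicorn of $b$ and $b'$
meeting $y$ at most $2K^6$ times. By (C), this is again a contradiction.
\end{proof}

\subsection{Curves that tell two directions apart}

\begin{lemma}\label{lem:systole}
If $d(a,b)\ge3$, then every point of $[a,b]$ is within a universal distance of a
curve $x$ such that $a$ and $b$ have no common $x$-word of length $31$.
\end{lemma}

\begin{proof}
Give each square of the cell structure dual to $a\cup b$ width $s$ and height $1/s$,
with $a$ vertical and $b$ horizontal. This is a nonpositively curved singular flat
metric of area $i(a,b)$. Let $x$ be a shortest noncontractible loop, of length $h$.
It is an embedded geodesic. If it is the core of a cylinder, move it to the boundary,
so that it passes through a singular point. Distinct lifts of $x$ are at least $h/2$
apart, since a path between them closes up along half of $x$ to a noncontractible
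loop.

Suppose that a lift $l$ of $b$ and a lift $l'$ of $a$ cross the same $31$ lifts of
$x$. As $l$ and $l'$ meet at most once, $15$ consecutive ones cut out a geodesic
quadrilateral between $l$ and $l'$. By Gauss--Bonnet it has at most one singular
point in its interior. So $8$ consecutive lifts cut out a quadrilateral with none.
The six inner lifts cross it in straight nonsingular segments, each of length at
most $h$. Develop the quadrilateral into the plane, taking $l$ and $l'$ to the
coordinate axes. The six segments start on the horizontal axis at mutual distances
at least $h/2$, so one starts at distance more than $h$ from the origin. It cannot
reach the vertical axis, a contradiction.

It remains to locate $x$. An embedded ball of radius $h/2$ has area at least
$\pi h^2/4$, so $i(x,a)\,i(x,b)\le h^2\le2\,i(a,b)$. If one of the two factors is
less than $10$, then $x$ is close to $a$ or $b$. Otherwise cut $a$ into at most
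$i(x,a)/5$ arcs and $b$ into at most $i(x,b)/5$ arcs, each meeting $x$ at most $10$
times. There are fewer than $i(a,b)$ pairs of arcs, so some pair meets twice. This
gives a bicorn meeting $x$ at most $20$ times. In all cases $x$ is within a universal
distance of $[a,b]$.

For large $s$ the curve $x$ misses $a$, and for small $s$ it misses $b$. Two
shortest loops for the same $s$ have intersection number at most $2$. Varying $s$
therefore gives a sequence of such curves from $a$ to $b$ with bounded steps. It
stays near $[a,b]$, so it passes near every point of $[a,b]$.
\end{proof}

\begin{corollary}\label{cor:apart}
If such a curve $x$ is far from $[a,a']$ and from $[b,b']$, then $a'$ and $b'$ have
no common $x$-word of length $m$.
\end{corollary}

\begin{proof}
By Lemmas \ref{lem:words} and \ref{lem:persist}, a common word of length $31K^2$
contains a word of $b$ of length $31K$. This is still a word of $a'$, so it contains
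a word of $a$ of length $31$.
\end{proof}

\begin{lemma}\label{lem:separator}
Suppose that $y$ is far from $a$ and $b$, and that $a$ and $b$ have no common
$y$-word of length $m$. Then every $y$-word of $b$ of length $n$ is separated by a
lift of $a$.
\end{lemma}

\begin{proof}
Let $l$ be a lift of $b$ traversing the word. Omit $m$ lifts of $y$ at each end, and
let $\beta$ be the projection of the part of $l$ in what remains. The remaining word
has length $Km$, so it contains two translates of a word $w$ of length $m$.

As in the proof of Lemma \ref{lem:persist}, we get two lifts of $b$ that traverse
$w$ in segments lying over $\beta$. The part of a side of $w$ between them projects
to a set $\alpha$ such that $\alpha\cup\beta$ contains a curve within $D_0$ of $y$.
Hence $a$ meets $\alpha\cup\beta$. A lift of $a$ entering $w$ between the two lifts
cannot traverse $w$, so it crosses one of them in $w$. In either case $a$ meets
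$\beta$.

Thus a lift $l'$ of $a$ crosses $l$ with at least $m$ lifts of the original word on
each side. If $l'$ crossed a side of the original word, then $l$ and $l'$ would have
a common word of length $m$. So $l'$ misses both sides and separates them.
\end{proof}

\section{Estimating the stashing sets}\label{sec:estimates}

In this section $d(a,b)=R_0$ is a sufficiently large universal constant and
$P=P_{r_0}(a,b)$. Note that $P=P^{-1}$ and $1\in P$. Call a curve $x$
\emph{admissible} if it is given by Lemma \ref{lem:systole} and lies at distance
more than $4r_0+D$ from $a$ and $b$. Such a curve is far from every geodesic joining
two curves of $P^2a$ or two curves of $P^2b$. Applying Corollary \ref{cor:apart} to
$\gamma^{-1}a$ and $\gamma^{-1}b$, we find that
\begin{equation}\label{eq:apart}
\text{for $\gamma\in P$, the curves $a$ and $b$ have no common $\gamma x$-word of
length $m$.}
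\end{equation}

An $x$-word of length $M$ is \emph{persistent} if it is a word of every curve in
$P^2b$. Lemmas \ref{lem:words} and \ref{lem:persist} show that there are at most
$KM$ orbits of persistent words, and that
\begin{equation}\label{eq:persistent}
\parbox{0.8\textwidth}{every $x$-word of length $KM$ of a curve in $P^2b$ contains
four translates of a persistent word.}
\end{equation}
A word does not contain two translates of itself. So for a word $v$, the members of
a $v$-chain are distinct.

\subsection{Finding chains}

\begin{proposition}[Large sets contain long chains]\label{prop:chain}
Let $x$ be admissible and let $Q\subset P$ be finite. Suppose that for any curves
$c,c'$ with $i(c,x)\le M$, at most $s$ elements of $Q$ take $c$ to $c'$. If $L\ge1$
and $|Q|>sLg^C$, then $Q$ contains a $v$-chain of length $L$ for some persistent
word $v$.
\end{proposition}

\begin{proof}
We break the proof into four steps.
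\setcounter{step}{0}

\begin{step}[Heights]
Consider the pairs $(\gamma,v)$, where $\gamma\in Q$ and $v$ is an orbit of
persistent words. The relation $\gamma v\prec\gamma'v'$ is a strict partial order on
this finite set. The height of a pair is the largest number of terms in an
increasing sequence ending at it. Define the height of $\gamma$ as the
\emph{smallest} height of a pair $(\gamma,v)$. Choose $v_\gamma$ realizing this
minimum, and choose a strip $w_\gamma$ in the orbit $\gamma v_\gamma$. By
persistence, $w_\gamma$ is a word of $b$.

Suppose that $KM$ lifts of $\gamma x$ separate $w_{\gamma'}$. Then $w_{\gamma'}$
contains a $\gamma x$-word of $b$ of length $KM$. By \eqref{eq:persistent}, applied
to $\gamma^{-1}b$, we have $\gamma v\prec w_{\gamma'}$ for some persistent $v$. So
$\gamma'$ is higher than $\gamma$. Consequently,
\begin{equation}\label{eq:level}
\parbox{0.8\textwidth}{if $\gamma$ and $\gamma'$ have equal height, then fewer than
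$KM$ lifts of $\gamma x$ separate $w_{\gamma'}$.}
\end{equation}
\end{step}

\begin{step}[A bicorn for each mapping class]
Let $l_\gamma$ be a lift of $b$ traversing $w_\gamma$. Divide the lifts of
$\gamma x$ in $w_\gamma$ into an initial word of length $n$, a middle word of length
$Kn$, and a final word of length $n$. Let $\tilde\beta_\gamma$ be the segment of
$l_\gamma$ in the middle word. It embeds in $S$, because $\gamma x$ is far from $b$.

The middle word contains two translates $u_\gamma$ and $\pi u_\gamma$ of a word of
length $n$. By \eqref{eq:apart} and Lemma \ref{lem:separator}, a lift of $a$
separates $u_\gamma$. Consider its segment from $l_\gamma$ to $\pi^{-1}l_\gamma$.
Both endpoints lie on translates of $\tilde\beta_\gamma$. Every lift of $b$ meeting
the segment is trapped between these two lines, so it traverses $u_\gamma$. Let
$\tilde\alpha_\gamma$ be the part of the segment from $l_\gamma$ to the first point
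on another translate $\sigma\tilde\beta_\gamma$. Closing up its projection along $b$
gives a simple closed curve $z_\gamma=\alpha_\gamma\cup\beta_\gamma$ representing
$\sigma$, where $\beta_\gamma$ is covered by a part of $\tilde\beta_\gamma$.

The word $\sigma^{-1}u_\gamma$ is traversed by $l_\gamma$ and meets
$\tilde\beta_\gamma$, so it is contained in $w_\gamma$. Thus $\sigma$ is the unique
element of $\Pi$ carrying one subword of $w_\gamma$ to another. It follows that
$i(z_\gamma,\gamma x)\le M$. In particular $z_\gamma\ne a$, so $z_\gamma$ is a
bicorn. It also follows that $\gamma^{-1}z_\gamma$ is determined by $v_\gamma$ and
two positions in it. Hence $\gamma^{-1}z_\gamma$ takes at most $KM^3$ values.
\end{step}

\begin{step}[Bicorns of equal height rarely cross]
Let $\gamma$ and $\gamma'$ have equal height. By Lemma \ref{lem:separator}, there are
lifts $l_1',l_2'$ of $a$ separating the initial and final words of $w_{\gamma'}$.
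Consider the lifts of $\gamma x$ that meet $\tilde\beta_{\gamma'}$. By
\eqref{eq:apart}, fewer than $2m$ of them cross $l_1'$ or $l_2'$. The others
separate $l_1'$ from $l_2'$, so they separate $w_{\gamma'}$. By \eqref{eq:level},
there are at most $KM+2m$ lifts in all.

A point of $\alpha_\gamma\cap\beta_{\gamma'}$ gives a translate
$\pi\tilde\alpha_\gamma$ meeting $\tilde\beta_{\gamma'}$. The word $\pi u_\gamma$ is
then traversed by $l_{\gamma'}$ and meets $\tilde\beta_{\gamma'}$. Different points
give different elements $\pi$, hence different words of length $n$. Therefore
\[
|\alpha_\gamma\cap\beta_{\gamma'}|\le KM+2m+n.
\]
\end{step}

\begin{step}[Conclusion]
By Lemma \ref{lem:bicorns}, the curve $z_\gamma$ takes polynomially many values on
the elements of a given height. So does $\gamma^{-1}z_\gamma$, by Step 2. Each pair
of values is taken by at most $s$ elements, so each height is taken by at most
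$sg^{C'}$ elements for a universal $C'$. If $|Q|>sg^{C'}LKM$, then there is an
increasing sequence of more than $LKM$ pairs $(\gamma,v)$. At least $L+1$ of them
have the same $v$.\qedhere
\end{step}
\end{proof}

The first application of the proposition is to verify its own hypothesis.

\begin{corollary}\label{cor:fibers}
For any curves $z,z'$, at most $g^C$ elements of $P$ take $z$ to $z'$.
\end{corollary}

\begin{proof}
After exchanging $a$ and $b$ if necessary, a point of $[a,b]$ nearest to $z$ lies in
the half containing $a$. Since $R_0$ is large, hyperbolicity and Lemma
\ref{lem:systole} provide an admissible curve $x$, near the other half, that is far
from $[a,z]$.

Let $Q$ be a finite set of elements of $P$ taking $z$ to $z'$. If $i(c,x)\le M$,
then $d(c,z)\ge3$, so the common stabilizer of $c$ and $z$ is finite. Hence
Proposition \ref{prop:chain} applies with $s=84g$ and $L=1$. If $|Q|>g^C$, we obtain
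a persistent word $v$ and a class $\gamma\in\stash(v,v)$ that fixes $z$.

By Corollary \ref{cor:apart}, the curves $z$ and $b$ have no common $x$-word of
length $m$. By Lemma \ref{lem:separator}, the finite set $\Sigma$ of lifts of $z$
separating $v$ has at least two elements. No nontrivial element of $\Pi$ preserves
such a set. The strip $\gamma v$ is separated by all lines in two different
translates of $\Sigma$, hence by more than $|\Sigma|$ lifts of $z$. This is
impossible, because $\gamma z=z$.
\end{proof}

\subsection{Chains fill the surface}

\begin{proposition}[Polynomial filling time]\label{prop:fill}
There is a positive integer $k\le g^C$ with the following property. If $v$ is
persistent and $\gamma_0,\dots,\gamma_k$ is a $v$-chain in $P$, then
$Y(\gamma_0v,\gamma_kv)=S$.
\end{proposition}

\begin{proof}
Let $q$ be the product of $3g$, the bound in Lemma \ref{lem:hulls} and the bound in
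Corollary \ref{cor:fibers}, all taken to be integers. Put $k=1+3gq$ and
\[
Y_{i,j}=Y(\gamma_iv,\gamma_jv),\qquad \xi_t=\min_i\xi(Y_{i,i+t})\quad(1\le t\le k).
\]
By \eqref{eq:mono}, $\xi_t$ is nondecreasing. Since $0\le\xi_t\le3g-2$, there is a
$t$ with $\xi_{t+q}=\xi_t$. Choose $i$ such that $Y=Y_{i,i+t+q}$ realizes
$\xi_{t+q}$. For each of the $q+1$ indices $j$ with $i\le j\le i+q$, we have
$Y_{j,j+t}\subset Y$ and $\xi(Y_{j,j+t})\ge\xi(Y)$. Hence $Y_{j,j+t}=Y$, that is,
\[
\gamma_j^{-1}Y=Y(v,\gamma_j^{-1}\gamma_{j+t}v).
\]
By persistence, $b$ traverses the strip $\gamma_j^{-1}\gamma_{j+t}v$. So Lemma
\ref{lem:hulls} bounds the number of different subsurfaces $\gamma_j^{-1}Y$.

Suppose that $Y$ has a boundary curve $z$. Each of these subsurfaces has at most
$3g$ isotopy classes of boundary curves. Corollary \ref{cor:fibers} bounds the
number of $j$ for which $\gamma_j^{-1}z$ is a given one of them. Together these
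bounds allow at most $q$ indices $j$, a contradiction. So $Y=S$, and $Y_{0,k}=S$ by
\eqref{eq:mono}.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:poly}]
By Lemma \ref{lem:reduce}, it suffices to show that the set $P$ of Section
\ref{sec:estimates} has polynomial size. Choose an admissible $x$. Let $v$ be
persistent and let $\gamma_0,\dots,\gamma_L$ be a $v$-chain in $P$. The curve
$\gamma_Lb$ traverses $\gamma_Lv$. By Proposition \ref{prop:fill} and repeated use
of Lemma \ref{lem:nest}, every curve within distance $\lfloor L/k\rfloor$ of
$\gamma_Lb$ traverses $\gamma_0v$. But $\gamma_0x$ does not traverse a
$\gamma_0x$-word. Therefore
\[
\lfloor L/k\rfloor<d(\gamma_0x,\gamma_Lb)\le d(x,b)+2r_0\le C.
\]
So all such chains have polynomial length. By Proposition \ref{prop:chain} and
Corollary \ref{cor:fibers}, the size of $P$ is polynomial too.
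\end{proof}

Next, we turn the count into an algebraic statement.

\begin{proof}[Proof of Theorem \ref{thm:margulis}]
In this proof, $P=P_r(a,b)$ and $\Gamma=\langle P\rangle$. We may assume that
$\Gamma$ is infinite. Let $o$ be the midpoint of $[a,b]$, let $\rho=d(a,b)/2$, and
let $I$ be the middle half of $[a,b]$, all rounded to vertices. Write
$|\gamma|=d(o,\gamma o)$. By (D), this is bounded on $P$ in terms of $r$. In the
Cayley graph of $\Gamma$, with edges from $\gamma$ to $\gamma p$ for $p\in P$, let
$\mathcal B(s)$ be the component of $1$ in the subgraph spanned by
$\{|\gamma|\le s\}$.
\setcounter{step}{0}

\begin{step}[The sets $\mathcal B(s)$ are small]
Put $N_s=(s+r_0+1)g^C$, with $C$ from Theorem \ref{thm:poly}. Let $A$ be any
constant. We claim that if $\rho/\log g$ is large enough in terms of $A$ and $r$,
then for all $s\le A\log g$ we have $|\mathcal B(s)|\le N_s$ and every element of
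$\mathcal B(s)$ slides $I$.

Let $1=\gamma_0,\dots,\gamma_j=\gamma$ be a path in $\mathcal B(s)$ with
$j\le N_s$. The curves $\gamma_ib$ lie at distance at least $\rho-s-1$ from $o$, and
consecutive ones are within $r$ of each other. By hyperbolicity, $[b,\gamma b]$ lies
within $r+\delta(\log_2N_s+1)$ of this sequence. The same holds for $a$. On the
other hand, $\gamma I$ lies within $\rho/2+s+1$ of $o$. For large $\rho/\log g$,
property (D) shows that $\gamma$ slides $I$. It then moves the endpoints of $I$ by at
most $s+r_0$. By Theorem \ref{thm:poly} there are at most $N_s$ such elements. A
connected graph with more than $N_s$ vertices has more than $N_s$ vertices within
distance $N_s$ of any one of them, so the claim follows.
\end{step}

\begin{step}[A pseudo-Anosov element]
Take $s_0$ large in terms of $r$. Since $\mathcal B(s_0)$ is finite and $\Gamma$ is
not, some $f\in\mathcal B(s_0)$ has a neighbor $fp$ with $|fp|>s_0$. So $f$ slides
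$I$ by an amount much larger than $r_0$ and $\delta$. It follows that the points
$f^jo$ form a quasigeodesic with constants depending only on $r$, and $f$ is
pseudo-Anosov. Every point of $I$ is moved boundedly by $f$, so it lies at bounded
distance from this quasigeodesic.

Replace $[a,b]$ by $I$ and $r$ by $s_0+r_0$, and redefine $I$ and $\mathcal B(s)$
accordingly. This enlarges $P$ and $\Gamma$, which is harmless, and now $f\in P$.
There is a constant $c$, depending only on the original $r$, such that the following
hold for $s$ in the range of Step 1.
\begin{enumerate}[(i)]
\item $|p|\le c$ for all $p\in P$.
\item Two elements of a coset $\gamma\langle f\rangle$ with $|\cdot|\le s$ are
joined by a path on which $|\cdot|\le s+c$.
\item Every coset meeting $\mathcal B(s)$ has an element with $|\cdot|\le c$.
\end{enumerate}
Indeed, (ii) holds because $\gamma f^jo$ is a quasigeodesic and balls are
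quasiconvex. For (iii), an element $\gamma\in\mathcal B(s)$ slides $I$, so
$\gamma^{-1}o$ is close to $I$ and hence to some $f^jo$.
\end{step}

\begin{step}[Counting cosets]
Let $\nu(s)$ be the number of cosets $\gamma\langle f\rangle$ meeting
$\mathcal B(s)$, and let $s\ge3c$. By (i), $P\mathcal B(s)\subset\mathcal B(s+c)$.
If $\nu(s+c)=\nu(s)$, then the cosets meeting $\mathcal B(s)$ form a finite
$\Gamma$-invariant set. So $\langle f\rangle$ has finite index and we are done.

Otherwise some coset meets $\mathcal B(s+c)$ and misses $\mathcal B(s)$. By (ii) and
(iii), it contains an element $\gamma\in\mathcal B(s+2c)$ with $|\gamma|\le c$. The
connected set $\gamma\mathcal B(s-2c)$ satisfies $|\cdot|\le s-c$, so it lies in
$\mathcal B(s+2c)$. It shares no coset with $\mathcal B(s-2c)$, for otherwise (ii)
would put $\gamma$ in $\mathcal B(s)$. Hence
\[
\nu(s+2c)\ge2\nu(s-2c).
\]
If this happened at every stage, we would have $2^j\le\nu(c+4cj)\le N_{c+4cj}$. This
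fails for some $j$ bounded by a multiple of $\log g$ that depends only on $r$.
Choosing $A$ accordingly completes the proof.\qedhere
\end{step}
\end{proof}

To finish, we count inside a virtually cyclic group. Here invariant foliations exist,
and we can stash the edges of the veering triangulation as in \cite{Str}. Recall that
each of the two foliations has at most $12g-12$ separatrices.

\begin{lemma}\label{lem:sep}
If a pseudo-Anosov homeomorphism $f$ fixes a separatrix, then
$\ell(f)\ge1/(15g)$.
\end{lemma}

\begin{proof}
Use the flat metric in which $f$ stretches horizontally. Lift $f$ so that it fixes a
singular point $p$ and the separatrices at $p$. Choose a singularity-free rectangle
$T_0$ whose opposite corners are $p$ and another singular point $q_0$. Let
$T_j=f^jT_0$ and $q_j=f^jq_0$. The vertical leaves through the interior of $T_j$
limit on two leaf lines along its vertical sides. Straightened in $\HH$, these bound
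a strip $u_j$, and $u_j\le u_{j+1}=fu_j$.

The vertical side of $T_j$ at $q_j$ is an initial segment of a separatrix. So for
some $0\le i<j\le12g$, there is a nontrivial $\pi\in\Pi$ taking $q_j$ to $q_i$ and
matching these separatrices. The rectangle $\pi T_j$ lies in the same quadrant at
$q_i$ as $T_i$ and is wider, so $u_i\le\pi u_j$. Hence $u_i\prec u_j$, and therefore
$u_0\prec u_{12g}$.

For $j\ge12g$ put $Y_j=Y(u_0,u_j)$. By \eqref{eq:mono}, $Y_{j+1}$ contains both $Y_j$
and $fY_j$. If $Y_{j+1}=Y_j$, then $fY_j=Y_j$ and so $Y_j=S$. It follows that
$Y_{15g}=S$.

High forward and backward iterates of a curve accumulate on the horizontal and
vertical laminations, respectively, possibly with diagonals added. So there are a
curve $c'$ that traverses $u_0$ and a curve $c$ that does not. Lemma \ref{lem:nest}
gives $d(c,f^{15gj}c')>j$ for all $j\ge1$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:sharp}]
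By Lemma \ref{lem:reduce}, it suffices to prove that $P=P_{r_0}(a,b)$ has at most
$Cg^2$ elements when $d(a,b)\ge C_{r_0}\log g$. If $\Gamma=\langle P\rangle$ is
finite, then $|P|\le84g$.

Otherwise, by Theorem \ref{thm:margulis}, $\Gamma$ preserves the pair of foliations
of a pseudo-Anosov class. The subgroup $\Gamma^+$ preserving each foliation has index
at most two, so $|P|\le2|P^2\cap\Gamma^+|$. It acts by affine homeomorphisms. Any two
of its infinite order elements have a common nontrivial power. So $\ell=|\tau|$ on
$\Gamma^+$ for a homomorphism $\tau$, namely a multiple of the logarithm of the
horizontal stretch. On $P^2\cap\Gamma^+$ we have $|\tau|\le2r_0$.

Sort the elements of $P^2\cap\Gamma^+$ into at most $12g$ classes by the image of a
fixed separatrix. If $\gamma\ne\gamma'$ are in one class, then $\gamma^{-1}\gamma'$
fixes this separatrix. It cannot be an isometry, so it is pseudo-Anosov. By Lemma
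\ref{lem:sep}, $|\tau(\gamma)-\tau(\gamma')|\ge1/(15g)$. Each class therefore has at
most $60r_0g+1$ elements, and $|P|\le24g(60r_0g+1)$.
\end{proof}

\section{An example}

It remains to prove the lower bound in Theorem \ref{thm:sharp}. For every $g\ge2$,
Gadre and Tsai \cite[Theorem 1.1]{GT} exhibit a pseudo-Anosov class $f$ with
\[
\ell(f)\le\frac{4}{g^2+g-4}\le\frac{8}{g^2}.
\]
Take a curve $a$ on a quasi-axis of $f$. By (A), there is a universal $C_0$ such that
$d(a,f^ja)\le|j|\ell(f)+C_0$ for all $j$. The same inequality holds for $b=f^ta$,
and $d(a,b)\to\infty$ as $t\to\infty$. If $r\ge2C_0$, then $P_r(a,b)$ contains $f^j$
whenever $0\le j\le rg^2/16$. Hence $|P_r(a,b)|\ge rg^2/16$, which completes the
proof.

\end{document}
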